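\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\vol}{vol}

\title{The crossing number of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

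\begin{document}
\maketitle

\begin{abstract}
Take a Poisson point process in a convex body of $\R^d$, and join nearby points according to independent marks on the points and on the pairs of points. We study the crossing number of this graph, the least number of crossings over all of its drawings, when the mean degree diverges and the connection range has a finite moment of order $d+1$. For $d=2$ we prove that the given straight-line drawing is asymptotically optimal. In every dimension we prove a law of large numbers whose limit depends only on the body. For $d\ge3$ we show that no orthogonal projection is asymptotically optimal, and we compute the limit for balls.
\end{abstract}

\tableofcontents

\section{Introduction}

A random geometric graph in the plane comes with a drawing, and the crossings of that drawing can be counted precisely. How many of them are really necessary? That is, how does their number $X_t$ compare to the crossing number $\crn(\cG_t)$ of the abstract graph, for which the vertices may be moved anywhere and the edges may be arbitrary curves?

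Let $\cG_t$ first be the Gilbert graph with radius $r_t\to0$ on a Poisson process of intensity $t$ in a convex body $W\subset\R^d$ of volume one. Chimani, D\"oring and Reitzner \cite{CDR} proposed to approximate $\crn(\cG_t)$ by the number $X_t(L)$ of crossings in the projection of $\cG_t$ onto a plane $L$. Using the crossing lemma \cite{ACNS,Leighton}, they showed that for large mean degree this loses at most a constant factor if $d=2$, and a factor $\cO(r_t^{2-d})$ in general. D\"oring and Nagy \cite{DN} computed the expectation of $X_t(L)$ in general marked models and studied when $\crn(\cG_t)=0$. In very sparse graphs the two quantities differ: there is a range of $r_t$ in which the graph is planar although its own drawing has many crossings \cite{Biniaz}.

For $d=2$ and large degrees, the Gilbert graph with $n$ vertices and $m$ edges has $X_t\sim\frac{8}{9\pi^2}m^3/n^2$. This is the constant in the construction of Pach and T\'oth; see \cite{CSSW}. The crossing lemma with the constant $1/27.3$ of B\"ungener, Franz, Kaufmann and Pfister (see \cite{LS}) leaves a gap of a factor of about $2.46$. Lepsveridze and Sol\'e-Pi \cite{LS} recently obtained $8/(9\pi^2)$ as a lower bound for \emph{straight-line} drawings of dense graphs with \emph{uniformly distributed} vertices. They also showed that this constant fails for general graphs. So no inequality in terms of $n$ and $m$ alone can close the gap.

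In this paper we close it, and we do so in the marked setting of \cite{DN}. Two points $y,z$ are joined if $\|y-z\|\le r_t\varphi(R_y,R_z,U_{y,z})$, where $R_y$ and $U_{y,z}$ are independent marks. We write $g(x)$ for the connection probability at distance $x$, and
\begin{equation}\label{eq:sigma}
\sigma_t=\frac{t^2}{2}\int_{\R^d}\|z\|\,g(\|z\|)\dd z
\end{equation}
for the mean edge length per unit volume. Our results concern \emph{admissible} models, which are defined in Section~\ref{sec:prelim}. Whenever $r_t\to0$ and $tr_t^d\to\infty$, however slowly, these include the Gilbert graph, as well as the Pareto soft and max-kernel graphs of \cite{DN} with exponent $\alpha>d+1$.

\begin{main}[Optimality of the geometric drawing]\label{thm:A}
Let $d=2$. In every admissible model, $\crn(\cG_t)/\sigma_t^2\to1/\pi$ in $L^1$, and
\[\frac{\crn(\cG_t)}{X_t}\longrightarrow1\quad\text{in probability}.\]
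In particular, the Gilbert graph has crossing number $(\frac\pi9+o(1))\,t^4r_t^6$ with high probability.
\end{main}

The geometric drawing can be improved by a constant factor if the mean degree stays bounded, and also, in a disc, for Pareto marks with $\alpha<3$ (Theorem~\ref{thm:sharp}). In higher dimensions, projections can always be improved.

\begin{main}[The crossing number in arbitrary dimension]\label{thm:B}
There is a constant $\Lambda(W)\in(0,\infty)$, depending only on $W$, such that $\crn(\cG_t)/\sigma_t^2\to\Lambda(W)$ in $L^1$ in every admissible model. If $d\ge3$, the following hold.
\begin{enumerate}[label=\roman*)]
\item For every plane $L$, the ratio $\EE X_t(L)/\EE\crn(\cG_t)$ converges to a limit in $(1,\infty)$.
\item If $W$ is a ball, $\rho$ is its radius, and $\kappa_j$ is the volume of the $j$-dimensional unit ball, then
\[\Lambda(W)=\Big(\frac{\kappa_{d-1}^2\,\rho^{d-1}}{d\kappa_d}\Big)^2,\qquad
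\lim_{t\to\infty}\frac{\EE X_t(L)}{\EE\crn(\cG_t)}=\frac{\pi^2\kappa_{d-2}^2}{(d-1)\kappa_{d-1}^2}.\]
For $d=3$ the last ratio equals $2$.
\end{enumerate}
\end{main}

The lower bound in ii) uses the recent proof of the Harary--Hill conjecture \cite{OpenAI}. None of the other statements depends on it.

Our starting point is Leighton's embedding method \cite{Leighton}, which bounds $\crn(G)$ from below by routing another graph through $G$ with low congestion; see also \cite{KM}. This method usually loses a constant factor. We avoid the loss in two steps. First, we construct routings in $\cG_t$ that use asymptotically all of the available edge length. Second, we route a \emph{random} graph, and control the congestion of \emph{pairs} of edges. In the plane, a single copy of $K_5$ at a random position and a random scale then gives the sharp constant.

Section~\ref{sec:prelim} describes the models and collects the tools. In Section~\ref{sec:lln} we state a general lower bound and deduce the law of large numbers. Sections~\ref{sec:plane} and~\ref{sec:higher} treat the plane and higher dimensions. The general lower bound is proved in Section~\ref{sec:lower}, and Section~\ref{sec:discussion} discusses what remains open.

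\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Convex and integral geometry}

Let $d\ge2$ and let $W\subset\R^d$ be a convex body of volume one. We write $W_{-\beta}$ for the set of its points at distance at least $\beta$ from the boundary. Integration $\dd u$ always refers to the uniform \emph{probability} measure on $S^{d-1}$. The orthogonal projection onto a two-dimensional linear subspace $L$ is $x\mapsto x|_L$. We use
\[b_d:=\int|u_1|\dd u=\frac{2\kappa_{d-1}}{d\kappa_d},\qquad b_{d+1}=\frac{\kappa_d}{\pi\kappa_{d-1}},\qquad\int\|u|_L\|\dd u=\frac\pi2b_d,\]
and $I_W(L):=\int_L\vol_{d-2}(W\cap(y+L^\perp))^2\dd y$, which equals $1$ if $d=2$.

\subsubsection*{Random graph models}

Let $\eta_t$ be a Poisson process of intensity $t$ in $W$. Its points carry i.i.d.\ marks $R_y$, and its unordered pairs carry i.i.d.\ marks $U_{y,z}$. All marks are independent, and their laws do not depend on $t$. Let $\varphi\ge0$ be measurable and symmetric in its first two arguments, put $\Phi_{y,z}=\varphi(R_y,R_z,U_{y,z})$, and let $\Phi$ be a generic variable of this kind. The graph $\cG_t$ joins $y$ and $z$ if $\|y-z\|\le r_t\Phi_{y,z}$. Thus $g(x)=\bar g(x/r_t)$, where $\bar g(x)=\PP(\Phi\ge x)$. The model is \emph{admissible} if
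\begin{enumerate}[label=(A\arabic*)]
\item $\EE\Phi^{d+1}<\infty$;
\item there is $c_*>0$ with $\PP(\varphi(a,b,U_{y,z})\ge1)\ge c_*$ for all values $a,b$ of the vertex marks;
\item $r_t\to0$ and $tr_t^d\to\infty$.
\end{enumerate}
Then $\sigma_t$ is a constant multiple of $t^2r_t^{d+1}$. The Gilbert graph has $\varphi=1$. The Pareto models of \cite{DN} have $\varphi=U_{y,z}$ or $\varphi=\max\{R_y,R_z\}$, with marks in $[1,\infty)$ of tail $x^{-\alpha}$.

For a segment $[y,z]$ with direction $u$, let $\mu_{[y,z]}$ be the product of its length measure with $\frac12(\delta_u+\delta_{-u})$. By the Mecke formula \cite[Theorem~4.4]{LP} and motion invariance,
\begin{equation}\label{eq:occupation}
\EE\sum_{\{y,z\}\text{ edge}}\mu_{[y,z]}=\frac{t^2}2\int_{W^2}g(\|y-z\|)\,\mu_{[y,z]}\dd y\dd z\le\sigma_t\dd x\dd u
\end{equation}
as measures on $W\times S^{d-1}$. Vertex-disjoint edges depend on different marks. Hence the intensity measure of ordered pairs of such edges is the product of the intensity measure of edges with itself.

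\subsubsection*{Graph theory}

The crossing number $\crn(G)$ is the least number of crossing points in a drawing of $G$ in general position, in the plane or on the sphere. The Harary--Hill formula
\begin{equation}\label{eq:hill}
\crn(K_n)=\tfrac14\lfloor\tfrac n2\rfloor\lfloor\tfrac{n-1}2\rfloor\lfloor\tfrac{n-2}2\rfloor\lfloor\tfrac{n-3}2\rfloor\sim n^4/64
\end{equation}
was proved in \cite{OpenAI}; see \cite{Balko,Salazar} for expositions. The bound $\crn(K_n)\ge0.985\,n^4/64$ for large $n$ was known before \cite{BLS}.

For a graph $H$, let $H^*$ be obtained by subdividing every edge once. The edges of $H^*$ are the \emph{halves} of $H$. Two halves are \emph{disjoint} if they have no common endpoint. A \emph{weak embedding} of $H$ into $G$ maps the vertices of $H^*$ to vertices of $G$, and each half $p$ to a connected subgraph $\Gamma_p$ containing the images of its endpoints, so that $\Gamma_p$ and $\Gamma_q$ are vertex-disjoint whenever $p$ and $q$ are disjoint. Sums over $(p,q)$ run over ordered pairs of disjoint halves. The next lemma is a version of the usual uncrossing argument.

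\begin{lemma}\label{lem:top}
Let $H$ be weakly embedded into $G$, and fix a drawing of $G$. Then
\[\crn(H)\le\frac12\sum_{(p,q)}\sum_{(e,f)}\ind(e\in\Gamma_p,\ f\in\Gamma_q),\]
where each crossing of two edges $e,f$ of $G$ contributes the two terms $(e,f)$ and $(f,e)$.
\end{lemma}

\begin{proof}
Thicken the vertices of $G$ to discs and its edges to strips. Draw each half $p$ along a path in $\Gamma_p$, with parallel strands inside the strips and in general position inside the discs. The right-hand side bounds the number of crossings between disjoint halves. We remove all other crossings.

As long as the two halves of an edge cross, cut both at the crossing and make it the new subdivision vertex. Then colour each half by the vertex of $H$ at which it starts. Now halves of different colours cross only if they are disjoint. A crossing within one colour is either a self-crossing, which we remove by deleting the loop, or a crossing of two halves with the same starting vertex, which we remove by exchanging their initial parts. These operations preserve the colours and create no crossings. In the end, only crossings counted on the right-hand side remain.
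\end{proof}

\section{The law of large numbers}\label{sec:lln}

\subsection{Test graphs}

A \emph{route} is a $C^1$ curve $\gamma$ in the interior of $W$, defined on a compact interval, together with a decomposition $\gamma'=\xi_1+\xi_2$ into continuous functions that do not both vanish identically. Its \emph{occupation measure} on $W\times S^{d-1}$ is
\[\mu=\sum_{i=1,2}\int\|\xi_i(s)\|\ \delta_{\gamma(s)}\otimes\tfrac12\big(\delta_{u_i(s)}+\delta_{-u_i(s)}\big)\dd s,\qquad u_i=\xi_i/\|\xi_i\|.\]
We write $\bar\mu$ for its marginal on $W$ and $|\mu|$ for its mass. A route may be pictured as an infinitely fine zigzag along $\gamma$ with the two velocities $\xi_1,\xi_2$. A segment is a route with $\xi_2=0$. The second velocity is needed only for balls.

A \emph{routed graph} is a finite graph $H$ together with a position for each vertex of $H^*$, and for each half $p$ a route between the positions of its endpoints. The occupation measure of this route is denoted by $\mu_p$. An \emph{$(A,B)$-test graph} is a random routed graph $\cH$ whose ordered pairs of disjoint halves are divided into \emph{major} and \emph{minor} pairs so that
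\[\EE\sum_{\text{major}}\mu_p\otimes\mu_q\le A\dd x\dd u\dd x'\dd u',\qquad
\EE\sum_{\text{minor}}\bar\mu_p\otimes\bar\mu_q\le B\dd x\dd x'.\]

\begin{theorem}[Lower bound by test graphs]\label{thm:test}
Let $\cH_j$ be $(A_j,B_j)$-test graphs with $B_j/A_j\to0$, and let $\theta<\limsup_j\EE\crn(\cH_j)/A_j$. Then $\PP(\crn(\cG_t)>\theta\sigma_t^2)\to1$ in every admissible model.
\end{theorem}

The proof is given in Section~\ref{sec:lower}.

\subsection{Straight-line drawings}

Let $F$ be a bi-Lipschitz $C^1$ diffeomorphism of $\R^d$ such that $F(W)$ is convex. Place each vertex $y$ at $F(y)|_L$, draw the edges as segments, and let $X_t^F$ be the number of crossings. For matrices $T,T'$ put
\[\Delta(T,T')=\iint\big|\det\big((Tu)|_L,(T'u')|_L\big)\big|\dd u\dd u'.\]
For $F=\mathrm{id}$, the following formula is contained in \cite[Theorem~A]{DN}.

\begin{lemma}\label{lem:energy}
With $T_x=DF(F^{-1}(x))$, in every admissible model
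\[\frac{\EE X_t^F}{\sigma_t^2}\longrightarrow E(F):=\frac12\int_L\iint_{(F(W)\cap(y+L^\perp))^2}\frac{\Delta(T_x,T_{x'})}{|\det T_x\det T_{x'}|}\dd x\dd x'\dd y.\]
In particular, $\EE X_t(L)/\sigma_t^2\to E(\mathrm{id})=\frac\pi4b_d^2I_W(L)$.
\end{lemma}

\begin{proof}
The process $F(\eta_t)$ has intensity $t/|\det T_x|$ on $F(W)$. By the Mecke formula, $8\,\EE X_t^F$ is an integral over quadruples whose two segments cross in the projection. Write such a quadruple as
\[\big(x-aw,\ x+(1-a)w,\ x'-a'w',\ x'+(1-a')w'\big),\qquad a,a'\in[0,1],\quad x|_L=x'|_L=y.\]
Here $x,x'\in F(W)$ by convexity, and the Jacobian is $|\det(w|_L,w'|_L)|$. Substitute $w=r_tT_x\omega$ and $w'=r_tT_{x'}\omega'$. For almost every $\omega$, the probability of the first edge tends to $\bar g(\|\omega\|)$, and it is at most $\bar g(c\|\omega\|)$ for some $c>0$. The same holds for the second edge. Dominated convergence, which applies by (A1), and \eqref{eq:sigma} give the limit. Finally, $\Delta(T,I)=b_d\int\|(Tu)|_L\|\dd u$, so $\Delta(I,I)=\frac\pi2b_d^2$.
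\end{proof}

\subsection{Existence of the limit}

\begin{theorem}[Law of large numbers]\label{thm:lln}
There is a finite constant $\Lambda(W)$ such that $\crn(\cG_t)/\sigma_t^2\to\Lambda(W)$ in $L^1$ in every admissible model.
\end{theorem}

\begin{proof}
We show that an admissible graph is itself a test graph. Put
\[\varrho_y=1+\EE[\Phi_{y,z}^{d+1}\mid R_y]^{1/(d+1)},\]
so that $\EE\varrho_y^{d+1}<\infty$. Route the edges of $\cG_t$ along their segments. Subdivide $[y,z]$ so that the lengths of the halves at $y$ and at $z$ have ratio $\varrho_y:\varrho_z$. Call a pair of halves major if they belong to vertex-disjoint edges. By \eqref{eq:occupation}, we may take $A=\sigma_t^2$.

A minor pair belongs to two edges $yz$ and $yz'$, and at least one of its halves does not contain $y$. Fix $y$ and $R_y$. In polar coordinates around $y$, the mean length measure of the far halves of all edges at $y$ has, at distance $s$ from $y$, density at most
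\[t s^{1-d}\,\EE\Big[\int_s^{s(1+\varrho_z/\varrho_y)}\ind(x\le r_t\Phi_{y,z})\,x^{d-1}\dd x\Bigm|R_y\Big]
\le2^{d-1}tr_t\,\frac{\EE[\varrho_z^d\,\Phi_{y,z}\mid R_y]}{\varrho_y}\le Ctr_t.\]
For the first inequality, note that $x/s\le2\varrho_z$, and that the integral vanishes unless $s\le r_t\Phi_{y,z}$. The second is H\"older's inequality with exponents $(d+1)/d$ and $d+1$. Given $y$ and $R_y$, the two edges and their subdivision points depend on different marks. So the Mecke formula and \eqref{eq:occupation} allow $B=4Ctr_t\sigma_t$, and $B/A=\cO(1/(tr_t^d))\to0$.

Let $\Lambda=\limsup_t\EE\crn(\cG_t)/\sigma_t^2$, which is finite by Lemma~\ref{lem:energy}. Let $Z_t$ be the normalised crossing number in any admissible model in $W$, possibly the same one. Theorem~\ref{thm:test} gives $\EE(\Lambda-Z_t)_+\to0$, and so $\liminf_t\EE Z_t\ge\Lambda$. Exchanging the two models shows that $\EE Z_t\to\Lambda$. Hence $\EE|Z_t-\Lambda|=\EE Z_t-\Lambda+2\,\EE(\Lambda-Z_t)_+\to0$.
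\end{proof}

\section{The planar case}\label{sec:plane}

\subsection{Optimality of the geometric drawing}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\crn(\cG_t)\le X_t$, and $\EE X_t/\sigma_t^2\to1/\pi$ by Lemma~\ref{lem:energy}. It is enough to show that $\Lambda(W)\ge1/\pi$, because then $\EE(X_t-\crn(\cG_t))=o(\sigma_t^2)$.

Fix a straight-line drawing of $K_5$ with exactly one crossing and no three collinear vertices. After an affine map, it lies in the unit disc and its two crossing edges lie on the coordinate axes. Subdivide the edges at their midpoints. Call a pair major if it consists of one half from each of the two crossing edges. The halves in a minor pair are then at positive distance from each other.

Let $\beta>0$ be small and $j\ge1$. Choose independently
\begin{itemize}
\item a uniform point $Z\in W_{-\beta}$;
\item a pair $(u,u')$ with density $D_\beta^{-1}|\det(u,u')|\,\ind(|\det(u,u')|\ge\beta)$, where $D_\beta$ is the normalising constant;
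\item a scale $s$ with density $1/(js)$ on $[e^{-j}\beta/4,\beta/4]$.
\end{itemize}
Let $T$ be the matrix with columns $u,u'$, and let $\cH_j$ be the image of our drawing under $x\mapsto Z+sTx$.

For fixed $u,u'$, the map $(Z,a,a')\mapsto(Z+au,Z+a'u')$ is injective and has Jacobian $|\det(u,u')|$. This cancels the density of $(u,u')$. Counting the two crossing edges in both orders, we may take
\[A_j=\frac{2}{D_\beta\vol(W_{-\beta})}.\]

Next, fix points $x,x'$ of the original drawing on the two halves of a minor pair, and condition on the oriented angle from $u$ to $u'$. Then $\varrho=\|T(x'-x)\|$ is determined, and it is at least a constant $c_\beta>0$. The difference $w=sT(x'-x)$ has a uniform direction, so its density is at most $1/(2\pi j\|w\|^2)$. The two length elements together are multiplied by at most $4s^2=4\|w\|^2/\varrho^2$. Given $s$ and $T$, the image of $x$ has density at most $1/\vol(W_{-\beta})$. Multiplying these bounds and integrating over $x,x'$, we may take $B_j=C_\beta/j$.

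Since $\crn(K_5)=1$, Theorem~\ref{thm:test} gives $\Lambda(W)\ge D_\beta\vol(W_{-\beta})/2$. As $\beta\to0$, we have $D_\beta\to\iint|\det(u,u')|\dd u\dd u'=2/\pi$, which completes the proof.
\end{proof}

\subsection{Bounded degrees and heavy tails}

\begin{theorem}[Failure of optimality]\label{thm:sharp}
Let $d=2$ and $r_t\to0$. Then $\limsup_t\EE\crn(\cG_t)/\EE X_t<1$ in the following cases:
\begin{enumerate}[label=\roman*)]
\item $\cG_t$ is the Gilbert graph and $tr_t^2$ is bounded;
\item $W$ is a disc and $\cG_t$ is the Pareto soft or max-kernel graph with $\alpha<3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Components with at most four vertices can be redrawn far away without crossings. In case i), the Mecke formula therefore gives $\EE\crn(\cG_t)\le(1-e^{-4\pi tr_t^2})\EE X_t$.

In case ii), $g(x)$ is of order $\min\{1,(r_t/x)^\alpha\}$. Put $m_t=t^2r_t^\alpha$. Then $t^2\int_0^2g(x)x^2\dd x=\cO(m_t)$, and $\EE X_t=\cO(m_t^2)$ by \cite[Theorem~A]{DN}. Call an edge \emph{special} if it joins the caps of height $\eps$ at the top and the bottom of the disc. Redraw the special edges so that they leave the disc in thin vertical bundles and continue through a band around it. We arrange them as in a straight-line drawing between two parallel lines, so two of them cross at most once, and only if they are vertex-disjoint. An ordinary edge with an endpoint in one cap does not meet the other cap. Thus only vertex-disjoint edges cross in the new drawing.

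Now apply the Mecke formula to a given special edge. In expectation, it loses at least $cm_t$ crossings with ordinary edges, gains at most $C\eps m_t$ such crossings, and crosses at most $C\eps^2m_t$ special edges. Here $c,C>0$ do not depend on $\eps$. For a small fixed $\eps$, the expected number of special edges is of order $m_t$, and so the expected saving is of order $m_t^2$.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

In this section $d\ge3$. Theorem~\ref{thm:B} follows from Lemma~\ref{lem:energy}, Theorem~\ref{thm:lln} and the two theorems below, since $I_W(L)=\pi\kappa_{d-2}^2\rho^{2d-2}/(d-1)$ for a ball of radius $\rho$.

\subsection{The crossing number in a ball}

\begin{theorem}[Comparison with balls]\label{thm:ball}
Put $a(\rho)=b_d\kappa_{d-1}\rho^{d-1}$. If $W$ contains a ball of radius $\rho$ and is contained in a ball of radius $\rho'$, then
\[\tfrac14a(\rho)^2\le\Lambda(W)\le\tfrac14a(\rho')^2.\]
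\end{theorem}

\begin{remark}
If \cite{BLS} is used in place of \eqref{eq:hill}, the lower bound holds with an extra factor $0.985$. In particular, $\Lambda(W)>0$ does not depend on \eqref{eq:hill}. The upper bound uses Moon's computation for random spherical arcs \cite{Moon}. The lower bound uses the Archimedes map from a sphere to a ball, which Akopyan and Karasev \cite{AK} used to find the waist of the ball.
\end{remark}

\begin{proof}
\emph{The upper bound.} We may extend the process to the ball of radius $\rho'$, which we centre at the origin. Map $x$ to the unit vector in $S^2$ with direction $(x_1,x_2,x_3)$. Almost surely the edges become shortest great-circle arcs, adjacent edges do not cross, and other pairs cross at most once. The intensity measure of the arcs is rotation invariant.

Two independently and uniformly rotated arcs of lengths $\vartheta,\vartheta'\le\pi$ cross with probability $\vartheta\vartheta'/(2\pi^2)$. One such arc crosses a fixed great circle with probability $\vartheta/\pi$. So the expected number of crossings is $m^2/4$, where $m$ is the expected number of edges crossing the hyperplane $x_1=0$. By \eqref{eq:occupation} for the ball, $m\le\sigma_ta(\rho')$.

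\emph{The lower bound.} Centre the ball of radius $\rho$ at the origin. Take $n$ independent uniform points on the sphere $\rho S^{d+1}\subset\R^d\times\R^2$. Join each pair by the shortest geodesic, subdivide it at its midpoint, and apply the map $(x,x')\mapsto x$. This map sends the uniform distribution on the sphere to the uniform distribution on the ball. Almost surely the geodesics avoid $\{x=0\}$ and $\{x'=0\}$.

Write $\hat x=x/\|x\|$. The tangent space at $(x,x')$ is the orthogonal sum of $x^\perp\times\{0\}$, the line spanned by the unit vector $\rho^{-1}(\|x'\|\hat x,-\|x\|\hat x')$, and a line in $\{0\}\times\R^2$. Let $(w,\tau,\tau')$ be the corresponding coordinates of the unit tangent of a geodesic. The image curve has velocity $w+\varsigma\tau\hat x$, where $\varsigma=\|x'\|/\rho\in[0,1]$. We make it a route by setting
\[\xi_1=\tfrac{1+\varsigma}2(w+\tau\hat x),\qquad\xi_2=\tfrac{1-\varsigma}2(w-\tau\hat x).\]

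By symmetry, the mean occupation measure of a geodesic is uniform on the unit tangent bundle, with mass $\pi\rho/2$. Under this measure, given $(x,x')$, each of the vectors $w\pm\tau\hat x$ is distributed as the first $d$ coordinates of a uniform point of $S^d$. The two weights $(1\pm\varsigma)/2$ add up to one. Hence the mean occupation measure of a whole edge is $c\dd x\dd u$ on the ball, for a constant $c$. Integrating $|u_1|$ gives
\[c\,b_d\kappa_d\rho^d=\frac{\pi\rho}2b_{d+1},\qquad\text{that is,}\qquad c=\frac1{2a(\rho)}.\]
Call a pair of halves major if they belong to vertex-disjoint edges. By independence, we may take $A_n=n^4/(16a(\rho)^2)$.

Given one endpoint of a geodesic, the mean length measure of its far half has, at angle $\vartheta$ from that endpoint, density proportional to $(\sin\vartheta)^{-d}\int_\vartheta^{\min\{2\vartheta,\pi\}}(\sin s)^d\dd s$. This is bounded, so its image in the ball has bounded density too. Also $\|\xi_1\|+\|\xi_2\|\le1$. A minor pair belongs to two edges with a common endpoint and contains a far half. Conditioning on that endpoint gives $B_n=\cO(n^3)$. Theorem~\ref{thm:test} and \eqref{eq:hill} now yield $\Lambda(W)\ge\lim_n\crn(K_n)/A_n=a(\rho)^2/4$.
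\end{proof}

\subsection{Improving on a projection}

\begin{theorem}[Projections are not optimal]\label{thm:never}
For every $W$ and every plane $L$, we have $\Lambda(W)<\frac\pi4b_d^2I_W(L)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:energy}, it suffices to find $F$ with $E(F)<E(\mathrm{id})$. Let $f(y)=\vol_{d-2}(W\cap(y+L^\perp))$ for $y$ in the interior of $D=W|_L$.

Suppose first that $f$ is not constant. Then there are a unit vector $e\in L$ and a smooth function $\phi$, compactly supported in the interior of $W$, with $\int_Wf(x|_L)\,\partial_e\phi(x)\dd x>0$. For small $\eps$, the diffeomorphism $F_\eps(x)=x+\eps\phi(x)e$ maps $W$ onto itself, and $T_x=I+\eps\,e\nabla\phi(x)^\top+\cO(\eps^2)$. By dominated convergence, $\Delta$ is differentiable at $(I,I)$. Its derivative in either argument in the direction $e\xi^\top$ is
\[b_d\int\frac{\langle u,e\rangle\langle u,\xi\rangle}{\|u|_L\|}\dd u=\frac12\langle e,\xi\rangle\Delta(I,I).\]
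Since $\det T_x=1+\eps\,\partial_e\phi(x)+\cO(\eps^2)$, we obtain
\[\frac{\mathrm d}{\mathrm d\eps}E(F_\eps)\Big|_{\eps=0}=-\frac12\Delta(I,I)\int_Wf(x|_L)\,\partial_e\phi(x)\dd x<0.\]

Now suppose that $f$ is constant. By convexity and the equality case of the Brunn--Minkowski inequality, the sections are translates of each other, and their centroids depend affinely on $y$. So $W=\{y+Vy+z:y\in D,\ z\in D'\}$ for a linear map $V:L\to L^\perp$ and a convex body $D'\subset L^\perp$. Take unit vectors $e\in L$ and $e'\in L^\perp$, and the shear $F_\eps(x)=x+\eps\langle x,e'\rangle e$. Put $S_\eps y=y+\eps\langle Vy,e'\rangle e$ for $y\in L$. With independent uniform points $z,z'\in D'$,
\[E(F_\eps)=\frac{\Delta(F_\eps,F_\eps)}{2\vol(D)^2\det S_\eps}\cdot\EE\vol\Big(D\cap\big(D+\eps\langle z-z',e'\rangle S_\eps^{-1}e\big)\Big).\]
The first factor is differentiable at $\eps=0$. For small $\eps$, the second is at most $(1-c|\eps|)\vol(D)$ with $c>0$. Hence $E(F_\eps)<E(\mathrm{id})$ for small $\eps$ of a suitable sign.
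\end{proof}

\section{The lower bound in general marked models}\label{sec:lower}

It remains to prove Theorem~\ref{thm:test}. Fix an admissible model. Extend the marked process to all of $\R^d$, and let $\cF_t$ be the $\sigma$-field generated by its points and marks. Call a routed graph \emph{$\beta$-regular} if all its routes lie in $W_{-\beta}$ and have mass at least $\beta$. Write $x_e$ for the midpoint of an edge $e$.

\begin{lemma}[Routing]\label{lem:routing}
For each $\eps\in(0,1)$ there are a finite set $\mathcal T$, continuous functions $k_v\ge0$ on $S^{d-1}$ with $\int k_v\dd u\le(1+\eps)^3$ for $v\in\mathcal T$, and a rule assigning a type $v_e\in\mathcal T$ to each edge of $\cG_t$, with the following property.

For each $\beta>0$ there is a continuous, compactly supported $\psi\ge0$ on $\R^d$ with $\int\psi\le1+\eps$ such that, for every deterministic $\beta$-regular routed graph $H$, every $\zeta>0$ and all large $t$, there are random subgraphs $\Gamma_p\subset\cG_t$, indexed by the halves of $H$, satisfying:
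\begin{enumerate}[label=\roman*)]
\item with probability tending to one, they form a weak embedding of $H$;
\item for disjoint $p,q$, the subgraphs $\Gamma_p,\Gamma_q$ are independent given $\cF_t$;
\item for every edge $e$, we have $\sigma_t\PP(e\in\Gamma_p\mid\cF_t)\le f_p(x_e,v_e)+\zeta$, where
\[f_p(y,v)=\int\psi(y-x)k_v(u)\,\mu_p(\mathrm dx,\mathrm du).\]
\end{enumerate}
\end{lemma}

\subsection{From routings to crossings}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Suppose that the events $E_t=\{\crn(\cG_t)\le\theta\sigma_t^2\}$ have probability bounded away from zero along a sequence $t\to\infty$. Fix an optimal drawing of every finite labelled graph. With the sum running over the crossings of $\cG_t$ as in Lemma~\ref{lem:top}, define
\[\nu_t=\frac1{2\sigma_t^2}\,\EE\Big[\sum_{(e,f)}\delta_{(x_e,v_e,x_f,v_f)}\Bigm|E_t\Big].\]
These measures on the compact space $(W\times\mathcal T)^2$ have mass at most $\theta$. Along a subsequence they converge weakly to a measure $\nu$ of mass at most $\theta$.

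Let $H$ be $\beta$-regular. Property i) persists after conditioning on $E_t$. So Lemmas~\ref{lem:top} and~\ref{lem:routing} give
\[(1-o(1))\crn(H)\le\sum_{(p,q)}\int(f_p+\zeta)\otimes(f_q+\zeta)\dd\nu_t.\]
The functions $f_p$ are continuous. Letting $t\to\infty$ and then $\zeta\to0$, we get
\[\crn(H)\le\sum_{(p,q)}\int f_p\otimes f_q\dd\nu.\]
Neither $\nu$ nor $\psi$ depends on $H$, so we may average this inequality over the $\beta$-regular realisations of $\cH_j$. By the definition of a test graph, $\EE\sum_{(p,q)}f_p\otimes f_q\le(1+\eps)^8A_j+C_\eps B_j$ pointwise, where $C_\eps=4\max_v\|k_v\|_\infty^2$. Thus
\[\EE\big[\crn(\cH_j)\,\ind(\cH_j\text{ is $\beta$-regular})\big]\le\theta\big((1+\eps)^8A_j+C_\eps B_j\big).\]
Let $\beta\to0$, divide by $A_j$, and let $j\to\infty$ and finally $\eps\to0$. This gives $\limsup_j\EE\crn(\cH_j)/A_j\le\theta$, a contradiction.
\end{proof}

\subsection{Construction of the routing}

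We now prove Lemma~\ref{lem:routing}. Each route is replaced by a polygon, then by a random connected set of lattice sites, and then by a subgraph of $\cG_t$. The degree may diverge slowly, so the lattice has defects that must be avoided. Constants $C$ depend only on the model and on $\eps$. The notation $o(\cdot)$ and $\cO(\cdot)$ refers to $t\to\infty$ with all other parameters fixed.

\paragraph{Cells and types.}
By (A1) and monotone convergence, we can choose $0<h\le1/(1+\sqrt d)$ and $s_0<\infty$ so that $\tilde g(s)=\bar g(h(s+2\sqrt d))\ind(s\le s_0)$ satisfies
\[S:=\int_0^\infty\tilde g(s)s^d\dd s\ge\frac{h^{-d-1}}{1+\eps}\int_0^\infty\bar g(s)s^d\dd s.\]
Put $\ell=hr_t$ and $N=t\ell^d$, so that $\ell\to0$ and $N\to\infty$. Then
\begin{equation}\label{eq:c0}
\sigma_t=c_0N^2\ell^{1-d}\quad\text{with a constant}\quad c_0\le(1+\eps)d\kappa_dS/2.
\end{equation}
Each \emph{site} $z\in\Z^d$ has a \emph{cell} $Q_z=\ell(z+[0,1)^d)$. Let
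\[g_v=\bar g\big(h(\|v\|+\sqrt d)\big),\qquad\cV=\{v\in\Z^d:0<\|v\|\le s_0+\sqrt d,\ g_v>0\},\qquad\mathcal T=\cV\cup\{0\}.\]
An edge between cells whose sites differ by $\pm v$, where $v\in\cV$, has type $v$, with an arbitrary choice of sign. All other edges have type $0$.

The function $\chi(x)=\prod_i(1-|x_i|)_+$ has integral one, vanishes for $\|x\|\ge\sqrt d$, and satisfies $\sum_{v\in\Z^d}\chi(x-v)v=x$. For $v\ne0$ define
\[\lambda_v(u)=\frac1S\int_0^\infty\tilde g(s)s^{d-1}\chi(su-v)\dd s.\]
This is continuous in $u$ and vanishes for $v\notin\cV$. Since $\tilde g(\|x\|)\le g_v$ whenever $\chi(x-v)>0$, we have
\begin{equation}\label{eq:lambda}
\sum_{v\in\cV}\lambda_v(u)v=u,\qquad\int\lambda_v(u)\dd u\le\frac{g_v}{d\kappa_dS}.
\end{equation}
Set $k_0=\eps$, and $k_v=\eps+(1+\eps)c_0g_v^{-1}(\lambda_v+\lambda_{-v})$ for $v\in\cV$. By \eqref{eq:c0} and \eqref{eq:lambda}, $\int k_v\dd u\le\eps+(1+\eps)^2\le(1+\eps)^3$.

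\paragraph{Good sites.}
Fix an integer $M\ge2$, to be chosen last. In the graph on the extended process, call a site $z$ \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item each cell $Q_{z'}$ with $\|z'-z\|\le M(s_0+\sqrt d)$ contains between $N/2$ and $2N$ points;
\item any two points in the union of $Q_z$ and its $2d$ adjacent cells have at least $c_*^2N/4$ common neighbours in $Q_z$;
\item for each $v\in\cV$ there is a family of at least $g_vN^2/(1+\eps)$ edge-disjoint paths $y_0y_1\dots y_M$ with $y_i\in Q_{z+iv}$.
\end{enumerate}
Goodness is stationary, and its range of dependence is bounded uniformly in $t$. We check that a site is good with probability tending to one.

For (G1) this is clear. For (G2), condition on the points and the vertex marks. By (A2) and the choice of $h$, each other point of $Q_z$ is a common neighbour of two given points with probability at least $c_*^2$, independently. On (G1), Chernoff's inequality and a union bound over $\cO(N^2)$ pairs apply.

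For (G3), use only pairs in consecutive cells with $\Phi_{y,y'}\ge h(\|v\|+\sqrt d)$. All of these are edges. Their number between $Q_z$ and $Q_{z+v}$ has mean $g_vN^2$ and variance $\cO(N^3)$. Given the mark of a point in an intermediate cell, its numbers of forward and backward edges are Poisson with the same mean, which is at most $N$. Their expected absolute difference is therefore at most $2\sqrt N$. At each such point, match forward and backward edges as far as possible. By the Mecke formula, the expected number of unmatched edge ends is $\cO(N^{3/2})$. Following the matchings from $Q_z$ gives edge-disjoint paths, and each unmatched end stops at most one of them. Hence (G3) holds with high probability.

The next claim is a standard estimate for disjoint crossings in percolation; compare \cite[Chapter~11]{Kesten}.

\begin{claim}\label{claim:perc}
Let $w,w'\in\Z^d$ be fixed and linearly independent, and let $n\to\infty$ and $m=\cO(n)$ as $t\to\infty$. In the rectangle $\{z+iw+jw':0\le i\le m,\ 0\le j<n\}$, consider paths of good sites with steps $\pm w,\pm w'$ from $i=0$ to $i=m$. The maximal number of vertex-disjoint such paths has expectation $(1-o(1))n$.
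\end{claim}

\begin{proof}
The number is at most $n$. Suppose it is at most $(1-\vartheta)n$ for a fixed $\vartheta>0$. By Menger's theorem, some set of at most $(1-\vartheta)n$ good sites, together with the bad sites, separates the two sides. By planar duality, this separating set contains a self-avoiding path from $j=0$ to $j=n-1$ with diagonal steps allowed. At least $\vartheta n$ of its first $n$ sites are bad. Among any $\vartheta n$ sites there are $c\vartheta n$ with independent states, for a fixed $c>0$. The probability of our event is thus at most $(m+1)8^n2^n\,\PP(0\text{ is bad})^{c\vartheta n}\to0$.
\end{proof}

\paragraph{Polygons.}
Let $0<\delta\le\beta/(4\sqrt d)$, to be chosen below. Fix a continuous, compactly supported $\psi\ge\delta^{-d}\ind_{[0,\delta]^d}$ with $\int\psi\le1+\eps$.

Consider a half $p$ with route $(\gamma,\xi_1,\xi_2)$ from $a$ to $b$. Put $c_v(s)=\sum_i\|\xi_i(s)\|\lambda_v(u_i(s))$, so that $\gamma'=\sum_vc_vv$ by \eqref{eq:lambda}. Divide the parameter interval into short intervals $I$. Replace the part of $\gamma$ over $I$ by consecutive segments with displacements $(\int_Ic_v)\,v$, $v\in\cV$, omitting those of length zero. This gives a polygon $a=a_0,a_1,\dots,a_k=b$ with $a_j-a_{j-1}=\tau_jv_j$, where $\tau_j>0$ and $v_j\in\cV$.

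Choose an interval $I$ at random, with probability proportional to its contribution to $|\mu_p|$, and let $a_J$ be the vertex at which its part of the polygon starts. Define
\[\Psi_j(y)=\int_0^{\tau_j}\psi(y-a_{j-1}-sv_j)\dd s,\qquad\Psi_*(y)=\EE\,\psi(y-a_J).\]
Since $\psi$ is uniformly continuous, as the mesh tends to zero we have, uniformly in $y$,
\begin{equation}\label{eq:polygon}
\begin{split}
\sum_{j:\,v_j=\pm v}\Psi_j(y)&\longrightarrow\int\psi(y-x)\,(\lambda_v+\lambda_{-v})(u)\,\mu_p(\mathrm dx,\mathrm du),\\
\Psi_*(y)&\longrightarrow\frac1{|\mu_p|}\int\psi(y-x)\,\bar\mu_p(\mathrm dx).
\end{split}
\end{equation}
The mesh will be small and independent of $t$. In particular, the polygon stays within distance $\beta/4$ of $\gamma$.

\paragraph{Lattice paths.}
Let $n=\lceil\delta/\ell\rceil$ and $\cB=\{0,\dots,n-1\}^d$. For all sites $z,z'$,
\begin{equation}\label{eq:box}
n^{-d}\,\ind(z\in z'+\cB)\le\ell^d\,\psi(\ell z-\ell z').
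\end{equation}
For each vertex of $H^*$, with position $a$ say, choose independently a uniform \emph{seed site} in $\lfloor a/\ell\rfloor+\cB$, and then a uniform \emph{seed point} among the points of its cell, if there are any. The subgraph $\Gamma_p$ will depend only on $\cF_t$, on the seeds at the two ends of $p$, and on further randomness used for $p$ alone. This guarantees ii).

Put $m_j=\lfloor\tau_j/(M\ell)\rfloor$, $\cB_0=\lfloor a/\ell\rfloor+\cB$, and $\cB_j=\cB_{j-1}+m_jMv_j$ for $1\le j\le k$. Put also $\cB_{k+1}=\lfloor b/\ell\rfloor+\cB$. For $1\le j\le k$, divide $\cB_{j-1}$ into rows in a coordinate direction not parallel to $v_j$. The translates of a row by $iMv_j$, $0\le i\le m_j$, form a rectangle as in Claim~\ref{claim:perc}. Fix a largest family of disjoint good paths in each rectangle. Their endpoints define a partial injection from $\cB_{j-1}$ to $\cB_j$, whose domain has expected size $(1-o(1))n^d$. The boxes $\cB_k$ and $\cB_{k+1}$ differ by a bounded shift, and between them we use the identity on their intersection. Extend all these partial injections to bijections.

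Apply the bijections to move the seed site of $a$ forward, and that of $b$ backward, to sites $x,x'\in\cB_J$. Given $\cF_t$ and $J$, all intermediate sites are uniform in their boxes, and $x,x'$ are independent. If the extension of a partial injection is used at any stage, we declare \emph{failure}. This has probability $o(1)$. Otherwise we have selected a good path for each $1\le j\le k$.

A site $z$ belongs to at most $\#\{0\le i\le m_j:z\in\cB_{j-1}+iMv_j\}$ of the paths for segment $j$, and each of these is selected with conditional probability at most $n^{-d}$. By \eqref{eq:box} and a Riemann sum with mesh $M\ell$,
\begin{equation}\label{eq:transport}
\PP(z\text{ lies on the $j$-th path}\mid\cF_t)\le M^{-1}\ell^{d-1}\big(\Psi_j(\ell z)+o(1)\big).
\end{equation}
Here and in the load bounds below, the errors are deterministic and uniform in the location.

We still have to connect $x$ to $x'$ inside $\cB_J$. Let $x^{(i)}$ have its first $i$ coordinates from $x'$ and the others from $x$. Each $x^{(i)}$ is uniform in $\cB_J$. For $1\le i\le d$, divide $\cB_J$ into $n\times n$ squares parallel to the coordinate directions $i$ and $i+1$ (modulo $d$). Then $x^{(i-1)}$ and $x^{(i)}$ lie in the same square. In each square fix largest families of disjoint horizontal and of disjoint vertical good nearest-neighbour paths between opposite sides. Mark exactly $n$ sites on each horizontal path.

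We declare failure unless $x^{(i-1)}$ and $x^{(i)}$ are both marked and their square has at least $n/2$ vertical paths. By Claim~\ref{claim:perc}, this failure also has probability $o(1)$. Otherwise, take the horizontal paths through the two sites and one uniformly chosen vertical path. Their union is connected. A given site of $\cB_J$ lies on one of the two horizontal paths with conditional probability at most $2n\cdot n^{-d}$, and on the vertical one with conditional probability at most $n^{2-d}\cdot2/n$. Call the union over all $i$ the \emph{junction}. By \eqref{eq:box},
\begin{equation}\label{eq:junction}
\PP(z\text{ lies in the junction}\mid\cF_t)\le4d\,n^{1-d}\,\PP(z\in\cB_J)\le4d\delta\,\ell^{d-1}\big(\Psi_*(\ell z)+o(1)\big).
\end{equation}

Let $\Pi$ be the union of the $k$ paths and the junction. It is a connected graph on good sites and contains both seed sites. Its edges are \emph{short links} between adjacent sites and \emph{long links} $\{z,z+Mv\}$. In case of failure, let $\Pi$ and $\Gamma_p$ be empty.

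\paragraph{Lifting to the graph.}
A \emph{hop at $z$} joins two points as in (G2) through a uniformly chosen common neighbour in $Q_z$. It is trivial if the two points coincide. For each site $z$ of $\Pi$, choose a uniform point $y_z$ of the process in $Q_z$. The subgraph $\Gamma_p$ consists of
\begin{itemize}
\item for each long link $\{z,z+Mv\}$, written in one fixed way, a uniformly chosen path of the family (G3) at $z$, with hops joining its ends to $y_z$ and $y_{z+Mv}$;
\item for each short link $\{z,z'\}$, a hop joining $y_z$ to $y_{z'}$;
\item for each of the two seed points, a hop joining it to the point $y_z$ of its cell.
\end{itemize}
For large $t$, all cells involved lie in $W$, so $\Gamma_p\subset\cG_t$. Unless failure occurs, $\Gamma_p$ is connected, contains both seed points, and has at least one edge.

\paragraph{The load of an edge.}
An edge $e$ of type $v\ne0$ can occur in the families of only $M$ long links, and in each family it lies on at most one path. Such a link can only come from a segment with $v_j=\pm v$. By \eqref{eq:transport} and (G3), the conditional probability that $e$ lies on a chosen path is at most
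\[\frac{1+\eps}{g_vN^2}\,\ell^{d-1}\Big(\sum_{j:\,v_j=\pm v}\Psi_j(x_e)+o(1)\Big).\]
Edges of type $0$ lie on no such path.

Next consider the hops. By (G1) and edge-disjointness, at most $2N$ paths of a family end at any one point. So, given $\cF_t$ and $\Pi$, each end of a hop takes any given value with probability at most $C/N$. Given both ends, the same holds for its middle vertex, by (G2). There are at most $|\cV|+2d+2$ hops at each site. Hence the conditional probability that $e$ lies on a hop is at most $CN^{-2}\sum_z\PP(z\in\Pi\mid\cF_t)$, where the sum runs over the sites whose cells contain an endpoint of $e$. Together with \eqref{eq:c0}, \eqref{eq:transport} and \eqref{eq:junction}, this gives
\[\sigma_t\PP(e\in\Gamma_p\mid\cF_t)\le\frac{(1+\eps)c_0}{g_v}\sum_{j:\,v_j=\pm v}\Psi_j(x_e)+C\delta\,\Psi_*(x_e)+\frac CM\sum_j\Psi_j(x_e)+o(1),\]
where the first term is absent for type $0$.

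We now fix the parameters in order. Choose $\delta$ with $C\delta/\beta\le\eps$. This choice, and hence $\psi$, does not depend on $H$ or $\zeta$. Since $|\mu_p|\ge\beta$, by \eqref{eq:polygon} we can choose the meshes so that the first two terms add up to at most $f_p(x_e,v_e)+\zeta/3$. Then choose $M$ so that the third term is at most $\zeta/3$ for every half. This proves iii) for large $t$.

\paragraph{Disjointness.}
By (G1), only $\cO(N)$ edges at a given vertex $y$ can ever belong to $\Gamma_p$. So iii) implies $\PP(y\in\Gamma_p\mid\cF_t)=\cO(N/\sigma_t)$. For disjoint halves $p,q$, property ii) gives
\[\PP(\Gamma_p\text{ and }\Gamma_q\text{ share a vertex})=\cO\big(tN^2/\sigma_t^2\big)=\cO\big(\ell^{d-2}/N\big)\longrightarrow0.\]
The graph $H$ is fixed and each failure has probability $o(1)$, so i) follows. This completes the proof of Lemma~\ref{lem:routing}.\qed

\section{Discussion}\label{sec:discussion}

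D\"oring and Nagy \cite{DN} found that the expected number of projected crossings depends on the marks only through the connection probability $g$. In admissible models, the same is true to first order for the crossing number: the marks enter only through $\sigma_t$. The shape of $W$ plays no role in the plane. There the rectilinear crossing number, which lies between $\crn(\cG_t)$ and $X_t$, has the same asymptotics as well.

For $d\ge3$ we have evaluated $\Lambda(W)$ only for balls, where a central projection onto $S^2$ is asymptotically optimal. We do not know its value for the cube. Nor do we know whether $\Lambda(W)$ can always be approached by drawings that come from piecewise smooth maps of $W$ to the sphere.

For the Pareto models in a disc with diverging degree, Theorems~\ref{thm:A} and~\ref{thm:sharp} place the loss of optimality at $\alpha=3$, the exponent at which the expected number of crossings changes its behaviour in \cite{DN}. The critical case itself is not covered by our results. Finally, our proof gives no rate of convergence, and the fluctuations of $\crn(\cG_t)$ remain open.

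\end{document}
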